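\documentclass[a4paper]{article}
\usepackage{amsmath, amssymb, amsthm, url}
\title{Ring class fields of real quadratic orders in almost linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rec}{rec}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\begin{document}
\maketitle

\begin{abstract}
We give a deterministic algorithm which computes the ring class field of the real quadratic order of discriminant $\Delta$, and in particular the Hilbert class field of a real quadratic field, in $O(\Delta^{1+\varepsilon})$ bit operations. This matches the bound which complex multiplication provides for imaginary quadratic orders. More precisely, we prove the bound $(p\ell)^{O(1)}\Delta^{1+\varepsilon}$, where $p$ is an inert prime and $\ell$ a split prime. These primes can be taken polynomial in $\log\Delta$, unconditionally by the recent zero-free half-plane of \cite{qrh}, or classically under GRH.

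The field is generated by a product of Brumer--Stark units, whose conjugates are given by $p$-adic integrals through the work of Dasgupta and Kakde \cite{DK}. We show that all the conjugates together involve only $O(\Delta^{1/2+\varepsilon})$ values of a few analytic functions, and that these values can be found simultaneously in time almost linear in their total length.
\end{abstract}

\section{Background}

Let $\cO$ be the quadratic order of discriminant $\Delta$, and $F$ its field of fractions. Class field theory attaches to $\cO$ an abelian extension of $F$, its ring class field, but does not supply an equation for it. If $\Delta < 0$ an equation is given by the Hilbert class polynomial, which has about $|\Delta|^{1/2}$ coefficients of about $|\Delta|^{1/2}$ digits each. It can be computed in time $O(|\Delta|^{1+\varepsilon})$ by the methods of \cite{CH, enge, BBEL}, whose analyses assume GRH or a hypothesis on rounding errors.

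For $\Delta > 0$ no such bound seems to have been known. The general method of Kummer theory \cite{CS} requires class groups and units of fields whose degree may be as large as the class number. Cohen and Roblot \cite{CR} instead use Stark's conjecture, the algebraicity part of which has recently been proved for these fields \cite{RW}. A $p$-adic construction was proposed by Darmon and Dasgupta \cite{DD, das08}. It is now a theorem, by \cite{DK} (see also \cite{DPV}), and has been used for extensive calculations in \cite{das07, DK, DJ}.

The analytic constructions all need about $M = \Delta^{1/2}$ digits of precision. In the $p$-adic case one has some $\Delta^{1/2}$ series to sum, each with $M$ terms of $M$ digits; in the complex case the approximate functional equation has some $M\Delta^{1/2}$ terms of $M$ digits. Either way the cost is at least of order $\Delta^{3/2}$, and we know of no published algorithm with a smaller exponent. We shall bring the exponent down to 1, for all real quadratic orders (Theorem \ref{main} and Corollary \ref{final}).

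\section{A convenient generator}

Let $F \subset \mathbb{R}$ be a real quadratic field of discriminant $D$, with conjugation $x \mapsto x'$. For $d \ge 1$ put $\cO_d = \Z + d\cO_F$, and let $E_d$ be its group of totally positive units. Let $G_d$ be the group of invertible $\cO_d$-lattices in $F$ modulo totally positive scalars. The Artin map identifies $G_d$ with $\Gal(H_d/F)$, where $H_d$ is the narrow ring class field. We write $\sigma_L$ for the class of $L^{-1}$.

The complex conjugations at the two real places of $F$ are both equal to the class $c$ of $\gamma\cO_d$, for any $\gamma$ of negative norm. Thus $H_d$ is totally real or CM, and the fixed field of $c$ is the ordinary ring class field. If $3 \mid d$ then $\sqrt{-3} \in H_d$, since a unit of $\cO_d \otimes \Z_3$ has norm $1 \bmod 3$; so in this case $H_d$ is CM.

We fix $f$ divisible by 3, and put $\Delta = f^2 D$. We also fix primes $p, \ell \nmid 6\Delta$, with $p$ inert and $\ell$ split in $F$, and a prime $\fl$ of $F$ above $\ell$. Put $R = \cO_F \otimes \Z_p$. The prime $p\cO_F$ splits completely in $H_f$, so we may fix an $F$-embedding of $H_f$ in $F_p = R[1/p]$. On $F_p^\times$ we use the valuation with $\ord p = 1$ and the logarithm with $\log p = 0$.

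Time is measured in bit operations. We write $A \lesssim B$ to mean that $A = O_\varepsilon((p\ell)^{C} B^{1+\varepsilon})$ for all $\varepsilon > 0$, with $C$ an absolute constant.

Let us recall the measures of Shintani and Cassou-Nogu\`es. A lattice $L$ is {\it prime to $m$} if $L \otimes \Z_q = \cO_F \otimes \Z_q$ for all primes $q \mid m$. An element of $F$ which is integral at the primes above $\ell$ will be called {\it good} if it is nonzero modulo $\fl$, and {\it bad} otherwise. Put $\delta(\alpha) = 1$ for good $\alpha$ and $\delta(\alpha) = 1 - \ell$ for bad $\alpha$. Then $\delta = -\sum_\xi \xi$, where $\xi$ runs over the nontrivial additive characters of $\cO_F/\fl$.

For linearly independent, totally positive, good $v, w$, let $C = C(v,w)$ be the closed cone they span, with the origin removed. In sums over $C$, points on the two boundary rays are always counted with weight $\frac12$. Let $A$ be a finite union of cosets of a lattice prime to $p\ell$, consisting of elements integral above $p$ and $\ell$. For $U \subseteq R$ compact and open, we define by analytic continuation
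\[ \nu_{A,C}(U) = \sum_{\alpha \in A \cap C \cap U} \delta(\alpha) N(\alpha)^{-s}\ \Big|_{s=0}. \]
After multiplying $v$ and $w$ by a positive integer prime to $\ell$, this is a finite $\frac12\Z$-linear combination of sums of the following shape, with $z$ totally positive, whose values are given in \cite{shintani, CN}:
\begin{equation}\label{shintani}
\sum_{i,j \ge 0} \xi(z + iv + jw) N(z + iv + jw)^{-s}\ \Big|_{s=0} = \frac{\xi(z)}{(1-\xi(v))(1-\xi(w))}.
\end{equation}
So $\nu_{A,C}$ is a measure on $R$ with values in $\Z[\frac{1}{2\ell}] \subset \Z_p$.

Now let $d \mid f$, and let $L$ be an invertible $\cO_d$-lattice prime to $p\ell$; every class contains one. Let $L^*$ be the set of $\alpha \in L$ which generate $L \otimes \Z_q$ over $\cO_d \otimes \Z_q$ for all primes $q \mid d$. Let $\theta$ generate $E_d$, and take $C = C(v, \theta v)$. For $A = L$ or $A = L^*$ we put
\[ Z(A) = \nu_{A,C}(R), \qquad I(A) = \int_{R^\times} \log x\ \mathrm{d}\nu_{A,C}(x). \]

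For an integral ideal $\fa$, let $\delta(\fa)$ be $1-\ell$ if $\fl \mid \fa$ and 1 otherwise. If $K/F$ is abelian and unramified outside a finite set of places $S \not\ni \fl$, and $\sigma \in \Gal(K/F)$, we write $\zeta_S(K, \sigma)$ for the value at $s=0$ of $\sum \delta(\fa) N\fa^{-s}$, summed over the $\fa$ prime to $S$ with Artin symbol $\sigma$. Let $S_d$ be the set of places dividing $d\infty$.

\begin{lemma}\label{invariance}
The following statements hold:
\begin{enumerate}
\item $Z(A)$ and $I(A)$ are independent of $v$, and depend on $L$ only through its class in $G_d$.
\item $Z(L^*) = \zeta_{S_d}(H_d, \sigma_L)$.
\item If $L$ is an invertible $\cO_f$-lattice prime to $p\ell$, then
\[ I(L) = \sum_{d \mid f}\, [E_d : E_f]\, I\big((L\cO_d)^*\big), \]
and similarly for $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $A \cap pR = pA$ and $\delta(p\alpha) = \delta(\alpha)$. Hence $\nu_{A,C}(pR) = \nu_{A,C}(R)$, that is, $\nu_{A,C}(R^\times) = 0$, for every cone $C$. If $\beta$ is totally positive and prime to $p\ell$, then $\nu_{\beta A, \beta C}(\beta U) = \nu_{A,C}(U)$. So replacing $(A,C)$ by $(\beta A, \beta C)$ preserves the total mass, and changes the integral of $\log$ by $\nu_{A,C}(R^\times)\log\beta = 0$. Replacing $v$ by $w$ changes the weighted characteristic function of $C(v, \theta v)$ by $\pm(1_{\theta C(v,w)} - 1_{C(v,w)})$. Since $\theta A = A$, both assertions of (1) follow.

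The map $\alpha \mapsto \alpha L^{-1}\cO_F$ is a bijection from the totally positive elements of $L^*$, modulo $E_d$, to the integral ideals prime to $d$ with Artin symbol $\sigma_L$. It preserves $\delta$ and multiplies norms by a constant, which gives (2).

For $k \ge 1$ the ring $\cO_{q^k} \otimes \Z_q$ is local, with maximal ideal $q\cO_{q^{k-1}} \otimes \Z_q$. Applying this repeatedly at each $q \mid f$, we see that $L$ is the disjoint union of the sets $\frac{f}{d}(L\cO_d)^*$ for $d \mid f$. A fundamental cone for $E_f$ is the union of $[E_d:E_f]$ fundamental cones for $E_d$, so (3) follows from (1).
\end{proof}

We write $L^-$ for any lattice prime to $p\ell$ with $\sigma_{L^-} = c\sigma_L$.

\begin{theorem}[Dasgupta--Kakde]\label{formula}
For each $d \mid f$ there is an element $u_d \in H_d^\times$, of absolute value 1 at every finite or infinite place not above $p$, such that
\[ \ord(\sigma_L u_d) = Z(L^*) - Z((L^-)^*), \qquad \log(\sigma_L u_d) = I(L^*) - I((L^-)^*) \]
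for all invertible $\cO_d$-lattices $L$ prime to $p\ell$.
\end{theorem}

If $H_d$ is totally real we can take $u_d = 1$. Otherwise $u_d$ is the square of the Brumer--Stark unit. The formula in \cite{DK} is stated for ray classes and has a correction term, so we derive the version above from the main theorem of that paper in \S \ref{appendix}.

A single $u_d$ need not generate $H_d$, because Euler factors at the primes dividing $d$ may vanish. The product suggested by Lemma \ref{invariance} avoids this difficulty.

\begin{theorem}\label{generator}
Let $\eta = \prod_{d \mid f} u_d^{(p^2-1)[E_d:E_f]}$. Then $H_f = F(\eta)$, and for every invertible $\cO_f$-lattice $L$ prime to $p\ell$ we have
\[ \sigma_L \eta = p^{(p^2-1)(Z(L) - Z(L^-))} \exp\big((p^2-1)(I(L) - I(L^-))\big). \]
\end{theorem}

\begin{proof}
The formula follows from Theorem \ref{formula} and Lemma \ref{invariance}(3), since $F_p^\times = p^{\Z} \times \mu_{p^2-1} \times (1 + pR)$.

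For the first claim we use the non-vanishing of $L$-values, as is usual for Stark units. Let $\chi$ be a character of $G_f$ with $\chi(c) = -1$, regarded as a primitive Hecke character. By Lemma \ref{invariance}(2),
\[ \sum_{\sigma \in G_f} \chi(\sigma) \ord(\sigma\eta) = 2(p^2-1)(1 - \ell\chi(\fl))\, L(\chi, 0) \sum_d\, [E_d:E_f][H_f:H_d] \prod_{q \mid d} e_q, \]
where $d$ runs over the divisors of $f$ such that $\chi$ factors through $G_d$, and $e_q = \prod_{\fq \mid q} (1 - \chi(\fq))$. As $\chi$ is odd at both real places, the functional equation gives $L(\chi, 0) \ne 0$.

Since $\fa\fa'$ is trivial in $G_f$ for all $\fa$ prime to $f$, the primitive characters $\fa \mapsto \chi(\fa')$ and $\overline\chi$ coincide. So $e_q = |1 - \chi(\fq)|^2$ if $q$ splits, and $e_q \in \{0, 1, 2\}$ otherwise. In particular all the terms of the sum over $d$ are non-negative.

Take the least $d$ occurring in this sum, and let $q \mid d$. Then $\chi$ is ramified at some prime above $q$, as otherwise we could replace $d$ by its prime-to-$q$ part. By symmetry it is ramified at all of them, so $e_q = 1$. Thus this term is positive, and the whole expression is nonzero.

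It follows that an element of $G_f$ fixing $\eta$ is killed by every $\chi$ with $\chi(c) = -1$. Since $c \ne 1$, these characters generate the dual group, so the element is trivial.
\end{proof}

\section{Computations of cones}

The cone $C(v, \theta v)$ can have index exponentially large in $\Delta^{1/2}$, so we must subdivide it. We use the theory of negative continued fractions, for which see \cite{zagier}.

Say that $x \in F \setminus \Q$ has discriminant $\Delta$ if $\Z + \Z x$ has multiplier ring $\cO_f$, and that it is {\it reduced} if $x > 1 > x' > 0$. Let $L$ be an invertible $\cO_f$-lattice. The points of $L$ on the boundary of the convex hull of its totally positive elements form a sequence $(v_i)_{i \in \Z}$, any two consecutive terms of which are a basis of $L$. When it is read in the appropriate direction, the ratios $\rho_i = v_{i-1}/v_i$ are reduced, and
\[ v_{i-1} + v_{i+1} = b_i v_i, \qquad b_i = \lceil \rho_i \rceil, \qquad \rho_{i+1} = \frac{1}{b_i - \rho_i}. \]
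The $\rho_i$ form a cycle; if its length is $n$, then $v_n / v_0$ generates $E_f$. In this way $G_f$ is in bijection with the set of cycles of reduced numbers of discriminant $\Delta$. Given any lattice of size $O(\log \Delta)$, reduction of quadratic forms finds a member of its cycle in time polynomial in $\log\Delta$.

\begin{lemma}\label{count}
The sum of $\lceil \rho \rceil$ over all reduced $\rho$ of discriminant $\Delta$ is $O(\Delta^{1/2+\varepsilon})$. These numbers can be listed and sorted into cycles in time $O(\Delta^{1+\varepsilon})$.
\end{lemma}

\begin{proof}
If $1 \le j < \lceil\rho\rceil$, then $x = \rho - j$ satisfies $x > 0 > x'$, and $x$ determines $j$ and $\rho$. Any such $x$ has the form $(k + \sqrt\Delta)/2a$, with $|k| < \sqrt\Delta$, $a > 0$ and $4a \mid \Delta - k^2$. By the divisor bound there are $O(\Delta^{1/2+\varepsilon})$ such pairs $(k,a)$; and $\lceil\rho\rceil \le 2(\lceil\rho\rceil - 1)$. The pairs can be found by trial division of each $\Delta - k^2$, and the successor of each $\rho$ by searching the resulting list.
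\end{proof}

For an $\ell$th root of unity $\zeta \ne 1$, let $\mu_\zeta$ be the measure on $\Z_p$ given by the following element of its Iwasawa algebra, where $[a]$ is the Dirac measure at $a$:
\begin{equation}\label{mu}
\mu_\zeta = \frac{1 + \zeta[1]}{2(1 - \zeta[1])} = -\frac12 + \sum_{a=0}^{p-1} \frac{\zeta^a [a]}{1 - \zeta^p [p]}.
\end{equation}
For $r \in \mathbb{F}_\ell^\times$, put $\mu^{(r)} = \sum_\zeta \mu_\zeta \otimes \mu_{\zeta^r}$, which is a $\Z_p$-valued measure on $\Z_p^2$. Since $\mu_\zeta(p\Z_p) = \mu_{\zeta^p}(\Z_p)$, it gives mass zero to $\X = \Z_p^2 \setminus p\Z_p^2$. For $\tau \in R$ whose reduction is not in $\mathbb{F}_p$, we define
\[ \Phi_r(\tau) = \int_{\X} \log(x + y\tau)\ \mathrm{d}\mu^{(r)}(x,y), \qquad z_r = \sum_\zeta \frac{\zeta + \zeta^r}{2(1-\zeta)(1-\zeta^r)}. \]
The $z_r$ are rational numbers with $|z_r| \le \ell^3$.

\begin{theorem}\label{cones}
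In time $\lesssim \Delta$ one can compute, for all classes $[L] \in G_f$, the number $Z(L)$ and a list of triples $(s, r, \tau)$, with $s = \pm 1$ and $\tau \in F$ of size $O(\log\Delta)$, such that
\[ I(L) = \sum_{(s,r,\tau)} s\, \Phi_r(\tau). \]
The total length of the lists is $O(\Delta^{1/2+\varepsilon})$, and $\sum_{[L]} |Z(L)| \lesssim \Delta^{1/2}$.
\end{theorem}

\begin{proof}
Take $L$ prime to $p\ell$. Two consecutive $v_i$ cannot both be bad, so we may suppose $v_0$ is good and take $C = C(v_0, v_n)$. Some of the other $v_i$ may be bad. We shall go around these, which is the analogue for cones of the partial modular symbols of \cite{DD}.

Fix $\xi$, and let $\Lambda$ be the Iwasawa algebra of the additive group $R$ over $\Z_p[\mu_\ell]$, which is a local domain. For $v \in L$ put $X_v = \xi(v)[v]$. Then $1 - X_v$ is nonzero if $v \ne 0$, and is a unit if $v$ is good. The generating series of $L \cap C$ is a rational function, and so defines an element $g_C \in \Lambda$, with denominator $(1 - X_{v_0})(1 - X_{v_n})$. If we rewrite it with denominator $(1 - X_{p^k v_0})(1 - X_{p^k v_n})$ and project to the group ring of $R/p^k R$, we obtain the expressions (\ref{shintani}). Hence $\nu_{L,C} = -\sum_\xi g_C$.

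Generating series are additive under subdivision, so in the fraction field of $\Lambda$ we have $g_C = \sum_{i=1}^n g(v_{i-1}, v_i)$, where
\[ g(v,w) = \frac{X_v + X_w}{2(1 - X_v)(1 - X_w)} = K_v K_w - \frac14, \qquad K_v = \frac{1 + X_v}{2(1 - X_v)}. \]
The function $g$ is symmetric, and one checks directly the familiar relations
\[ g(v,w) = g(v, v+w) + g(v+w, w), \qquad g(v,w) + g(-v,w) = -\tfrac12. \]

Suppose $v_i$ is bad, and put $a_j = v_{i-1} - jv_i$ for $0 \le j \le b_i$. All the $a_j$ are good, consecutive ones form a basis of $L$, and the last is $-v_{i+1}$. The first relation gives $g(a_{j+1}, v_i) = g(a_{j+1}, a_j) + g(a_j, v_i)$. Summing over $j$ and using the second relation,
\[ g(v_{i-1}, v_i) + g(v_i, v_{i+1}) = -\frac12 - \sum_{j=0}^{b_i - 1} g(a_j, a_{j+1}). \]
We have thus written $g_C$ as a sum of at most $\sum b_i$ terms $\pm g(v,w)$, in each of which $v, w$ is a basis of good elements, together with a term $-\frac12$ for each bad $v_i$.

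For such a basis, put $\tau = w/v$ and define $r$ by $w \equiv rv \bmod \fl$. The map $(x,y) \mapsto xv + yw$ identifies $\Z_p^2$ with $R$, $\X$ with $R^\times$, and $\mu^{(r)}$ with $\sum_\xi K_v K_w$. Constants in $\Lambda$ are supported at 0. So $\sum_\xi g(v,w)$ has total mass $z_r$, and the integral of $\log$ over $R^\times$ against it is $\mu^{(r)}(\X) \log v + \Phi_r(\tau) = \Phi_r(\tau)$. This gives formulae for $I(L)$ and $Z(L)$, and the two bounds follow from Lemma \ref{count}.

Finally, we never need the $v_i$ themselves. The bad elements of $L$ form the sublattice $(\fl \cap \cO_f)L$, whose formation commutes with scaling. So we may divide by $v_i$, and read off the $i$th group of triples in the lattice $\Z + \Z\rho_i$.
\end{proof}

The assumption $3 \mid f$ plays no part in this section. For example, if $L = \Z[\sqrt3]$ and $\fl = (1 + 2\sqrt3)$, there is a single cone $C(1, 2+\sqrt3)$, with $r = 7$. We obtain $Z(L) = -z_7 = 1$, in agreement with the value $(1 + 11)/12$ given by the class number formula.

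\section{Computations of logarithms}

The functions $\Phi_r$ can be written in terms of $p+1$ power series whose coefficients do not depend on $\tau$. This kind of expansion was used by Darmon and Pollack \cite{DP} for Stark--Heegner points, and by Dasgupta \cite{das07} for the units considered here. We need to carry out both its construction and its evaluation in almost linear time. We use freely the fast algorithms for multiplication, division, product trees and multipoint evaluation in \cite[Chapters 8--10]{vzGG}, which are valid over any commutative ring.

Partition $\X$ into the sets
\[ \X_e = \{ (x,y) : y \in \Z_p^\times,\ x \equiv ey \bmod p \} \quad (0 \le e < p), \qquad \X_\infty = \Z_p^\times \times p\Z_p, \]
and put
\[ m_{e,n} = \int_{\X_e} (x/y - e)^n\ \mathrm{d}\mu^{(r)}, \qquad m_{\infty,n} = \int_{\X_\infty} (y/x)^n\ \mathrm{d}\mu^{(r)}. \]
These moments lie in $p^n\Z_p$. Expanding the logarithm on each piece gives
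\begin{equation}\label{expansion}
\Phi_r(\tau) = \gamma_r + \sum_{e=0}^{p-1} m_{e,0} \log(\tau + e) + \sum_{n \ge 1} \frac{(-1)^{n-1}}{n} \left( m_{\infty,n} \tau^n + \sum_{e=0}^{p-1} \frac{m_{e,n}}{(\tau+e)^n} \right),
\end{equation}
where $\gamma_r$ is the integral of $\log y$ over $\Z_p \times \Z_p^\times$ plus that of $\log x$ over $\X_\infty$. Each $\tau + e$ is a unit. As $\ord n \le n/2$, the terms with $n \ge 2M$ vanish modulo $p^M$, and the others are determined modulo $p^M$ by the moments modulo $p^{2M}$.

\begin{lemma}\label{moments}
Let $N = 2M$. The moments $m_{e,n}$ and $m_{\infty,n}$ modulo $p^N$ for all $n < N$, and the constant $\gamma_r$ modulo $p^M$, can be computed in time $\lesssim M^2$.
\end{lemma}

\begin{proof}
We work in the ring $\Z_p[\zeta]/(1 + \zeta + \dots + \zeta^{\ell-1})$, so that a sum over roots of unity is a trace. Fix $0 \le a < p$, and let $s_k$ be the integral of $(x-a)^k$ over $a + p\Z_p$ against $\mu_\zeta$; it is divisible by $p^k$. By (\ref{mu}),
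\[ \sum_{k \ge 0} s_k \frac{t^k}{k!} = \frac{\zeta^a}{1 - \zeta^p \exp(pt)}, \]
except that $\frac12$ must be subtracted when $a = 0$. The denominator has integral coefficients and unit constant term, so the $s_k$ for $k < N$ are obtained by inverting one power series.

Let $P_j(a, \zeta)$ be the integral of $x^j$ over $a + p\Z_p$ against $\mu_\zeta$, where $j$ may be negative if $a \ne 0$. For $j \ge 1$ the binomial theorem gives
\[ P_j(a,\zeta) = j! \sum_{k=0}^{j} \frac{a^{j-k}}{(j-k)!} \cdot \frac{s_k}{k!}, \]
\[ P_{-j}(a,\zeta) \equiv \frac{a^{-j}}{(j-1)!} \sum_{k=0}^{N-1} (j+k-1)! \cdot \frac{(-a)^{-k} s_k}{k!} \pmod{p^N}, \]
and $P_0 = s_0$. Each of these two families of sums, for $j < N$, is read off from a single product of polynomials of degree $O(N)$.

The function $(x/y)^j$ is a product of a function of $x$ and a function of $y$, so its integral over $\X_e$ is
\[ t_{e,j} = \sum_\zeta \sum_{b=1}^{p-1} P_j(eb \bmod p,\ \zeta)\, P_{-j}(b, \zeta^r). \]
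One further product of polynomials now gives
\[ m_{e,n} = n! \sum_{j=0}^n \frac{(-e)^{n-j}}{(n-j)!} \cdot \frac{t_{e,j}}{j!}, \]
while $m_{\infty,n} = \sum_\zeta \sum_{a \ne 0} P_{-n}(a,\zeta) P_n(0,\zeta^r)$.

The three binomial transforms above have $p$-integral matrices, so their inputs are needed only modulo $p^N$. The factorials which we have introduced have valuation $O(N)$, so after lifting the inputs arbitrarily it suffices to carry $O(N)$ extra digits within each transform. Altogether we perform $(p\ell)^{O(1)}$ operations on polynomials of degree $O(N)$ whose coefficients have $O(N)$ digits, which takes time $\lesssim N^2$.

Lastly, $\gamma_r$ is a sum of products of masses $s_0$ with the integrals
\[ \int_{a + p\Z_p} \log x\ \mathrm{d}\mu_\zeta = s_0 \log a + \sum_{k \ge 1} \frac{(-1)^{k-1} s_k}{k a^k} \qquad (a \ne 0), \]
each of which can be summed directly in $O(N + \log p)$ arithmetic operations.
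\end{proof}

\begin{theorem}\label{evaluation}
Any $K$ values $\Phi_r(\tau)$ can be computed modulo $p^M$, from the $\tau$ modulo $p^M$, in time $\lesssim M(M+K)$. The same holds for any $K$ values of $\log$ on $R^\times$, or of $\exp$ on $pR$.
\end{theorem}

\begin{proof}
A polynomial of degree less than $2M$ over $R/p^M R$ can be evaluated at $K$ points in time $\lesssim M(M+K)$. The series $\log(1+pz)$ and $\exp(pz)$ are congruent to such polynomials modulo $p^M$, and $\log x = \log(x^{p^2-1})/(p^2-1)$; this proves the second statement. For the first, we group the points according to $r$ and apply (\ref{expansion}) and Lemma \ref{moments}. This requires $pK$ logarithms and inversions, and $p+1$ multipoint evaluations for each $r$.
\end{proof}

Combining Theorems \ref{generator}, \ref{cones} and \ref{evaluation}, we obtain:

\begin{corollary}\label{conjugates}
The valuations $n_\sigma = \ord(\sigma\eta)$, and the units $p^{-n_\sigma}\sigma\eta$ modulo $p^M$, can be computed for all $\sigma \in G_f$ in total time $\lesssim M^2 + \Delta$. Moreover $\sum_\sigma |n_\sigma| \lesssim \Delta^{1/2}$.
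\end{corollary}

\section{The class polynomial}

It remains to pass from $H_f$ to the subfield we want, and from $p$-adic approximations to an exact polynomial. Since $\eta$ has absolute value 1 at the infinite places, no lattice reduction is needed.

\begin{lemma}\label{descent}
Let $h = |G_f|$, and let $G_0$ be a subgroup of $G_f$. Then for some integer $t$ with $0 \le t \le |G_0| \log_2 h$, the element $\beta_t = \prod_{g \in G_0} (t - g\eta)$ generates the fixed field of $G_0$ over $F$.
\end{lemma}

\begin{proof}
Regard $\beta_t$ as a polynomial in $t$ with coefficients in $H_f \otimes_\Q \mathbb{C}$, and decompose it into eigenvectors for $G_f/G_0$. The conjugates of $\eta$ are distinct, so the stabiliser of this polynomial is exactly $G_0$. Hence the characters with nonzero component generate the dual of $G_f/G_0$, and we can choose at most $\log_2 h$ of them which already generate it. Each of the chosen components vanishes for at most $|G_0|$ values of $t$. For any other value, $\beta_t$ has stabiliser $G_0$.
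\end{proof}

\begin{theorem}\label{main}
There is a deterministic algorithm with the following property. Its input is the discriminant $\Delta_0$ of an order $\cO$ in a real quadratic field $F$, together with an inert prime $p$ and a split prime $\ell$ not dividing $6\Delta_0$. Its output is the minimal polynomial over $F$ of a generator of the narrow ring class field of $\cO$, and likewise for the ordinary ring class field. For an absolute constant $C$ and all $\varepsilon > 0$, it runs in time $O_\varepsilon((p\ell)^C \Delta_0^{1+\varepsilon})$.
\end{theorem}

\begin{proof}
Put $\Delta = 9\Delta_0$, and find $D$ and $f$ by trial division. Let $G_0$ be the kernel of the map from $G_f$ to the narrow or the ordinary class group of $\cO$. Since $(\cO_f \otimes \Z_3)^\times$ has index at most 4 in $(\cO \otimes \Z_3)^\times$, we have $|G_0| \le 8$. We find the cosets of $G_0$ by reducing the lattices $L\cO$ and $L^-\cO$ and consulting the list of cycles of discriminant $\Delta_0$. Put
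\[ V = \sum_\sigma |n_\sigma|, \quad T = \lfloor 8\log_2 h \rfloor, \quad B = 2(T+1)^8, \quad M = 17V + \lceil h \log_p B \rceil + 2, \]
where $\log_p$ is the real logarithm to base $p$. Here $V$ is computed by Theorem \ref{cones}, and $M \lesssim \Delta^{1/2}$ by Lemma \ref{count} and Corollary \ref{conjugates}. So in time $\lesssim \Delta$ we obtain $\sigma\beta_t$ modulo $p^{M-V}$ for all $\sigma$ and all $0 \le t \le T$.

This precision suffices to tell conjugates apart. Indeed, suppose that $\gamma = \beta_t - \sigma\beta_t$ is nonzero. It is integral away from $p$, and its archimedean absolute values are at most $B$. So $N_{H_f/\Q}(\gamma)$ is a nonzero element of $\Z[1/p]$ of absolute value at most $B^{2h}$, whence
\[ \sum_{g \in G_f} \ord(g\gamma) = \tfrac12 \ord N_{H_f/\Q}(\gamma) \le h \log_p B. \]
On the other hand, $\ord(g\gamma) \ge -\sum_{g_0 \in G_0} (|n_{g g_0}| + |n_{g\sigma g_0}|)$, so the terms with $g \ne 1$ have sum at least $-16V$. Thus $\ord\gamma \le 16V + h\log_p B < M - V$.

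We can therefore find a $t \le T$ for which $\beta_t$ has stabiliser $G_0$; one exists by Lemma \ref{descent}. Its minimal polynomial is $P = \prod_{\sigma \in G_f/G_0} (X - \sigma\beta_t)$. Multiply the factor indexed by $\sigma$ by $\prod_{g \in \sigma G_0} p^{|n_g|}$. It then has coefficients in $R$, which we know modulo $p^M$. A product tree gives $p^V P$ modulo $p^M$ in time $\lesssim hM \lesssim \Delta$.

The coefficients of $p^V P$ lie in $\cO_F$, and are at most $p^V B^h$ in absolute value at both real places. Each is thus of the form $(x + y\sqrt D)/2$, with integers $x, y$ of absolute value at most $2p^V B^h < p^M/2$. As $1, \sqrt D$ is a $\Z_p$-basis of $R$, we know $x$ and $y$ modulo $p^M$, and hence exactly.
\end{proof}

To remove the dependence on $p$ and $\ell$ we use Theorem 1.1 of the recent preprint \cite{qrh} (see also \cite{liu}), which states that no Dirichlet $L$-function has a zero with $\operatorname{Re} s > \frac78$. This is its only use in the paper. It affects the running time but not the correctness of the output, and GRH would of course serve equally well.

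\begin{corollary}[Ring class fields in almost linear time]\label{final}
The narrow and ordinary ring class fields of the real quadratic order of discriminant $\Delta_0$ can be computed deterministically in time $O(\Delta_0^{1+\varepsilon})$. In particular, the Hilbert class field of a real quadratic field of discriminant $D$ can be computed in time $O(D^{1+\varepsilon})$.
\end{corollary}

\begin{proof}
Apply the explicit formula to the Riemann zeta function and to the $L$-function of the quadratic character of $F$. Given the zero-free half-plane, the sum of $\log q$ over the inert primes $q \le x$ is $x/2 + O(x^{7/8} \log^2(Dx))$, and the same is true for the split primes. The primes dividing $6\Delta_0$ contribute $O(\log\Delta_0)$. So a direct search finds suitable $p, \ell = O((\log\Delta_0)^{17})$, and we apply Theorem \ref{main}.
\end{proof}

The polynomial we produce has $O(\Delta^{1/2+\varepsilon})$ coefficients of $O(\Delta^{1/2+\varepsilon})$ digits, just as in the imaginary case. Unlike in that case, its degree may be far smaller than $\Delta^{1/2}$. We do not claim that the algorithm is optimal for such orders, for which Kummer theory may well be quicker. We have also made no attempt to minimise the exponent $C$.

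\section{Appendix A: The integral formula for orders}
\label{appendix}

Here we prove Theorem \ref{formula} in the case where $H = H_d$ is a CM field. The argument, which adds an auxiliary prime to the modulus in order to get past the global units, is Dasgupta's \cite[\S 5]{das08}; we adapt it to our lattices and cones.

Let $S$ be a finite set of places containing $S_d$, but neither $\fl$ nor $p\cO_F$. We need two results.

\begin{itemize}
\item[(BS)] The Brumer--Stark conjecture \cite{DKBS, DKSW}, as stated in \cite[Theorem 1.2]{DK}. There is a unique $u_S \in H^\times$, of absolute value 1 at all places not above $p$ and congruent to 1 modulo $\fl\cO_H$, such that $\ord(\sigma u_S) = \zeta_S(H, \sigma)$ for all $\sigma \in G_d$.

\item[(GS)] The $p$-part of the integral Gross--Stark conjecture \cite[Theorem 1.4]{DK}. Let $K \supseteq H$ be a CM field, finite and abelian over $F$ and unramified outside $S \cup \{p\}$. Then for all $\sigma \in G_d$ and all homomorphisms $\psi: \Gal(K/F) \to \Q_p/\Z_p$,
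\[ -\psi(\rec_p(\sigma u_S)) = \sum_{\tau|_H = \sigma} \zeta_{S \cup \{p\}}(K, \tau)\, \psi(\tau). \]
\end{itemize}

Here the local reciprocity maps send uniformisers to arithmetic Frobenius elements. (Conventions differ on this point. The sign above is the one for which the cyclotomic tower gives Gross's formula, that the derivative at 0 of the $p$-adic partial zeta function is $-\log N_{F_p/\Q_p}(\sigma u_S)$.)

Put $u = u_{S_d}$ and $u_d = u^2$. Fix $L$ and a fundamental cone $C$, and write $\sigma = \sigma_L$. Since $cu = u^{-1}$, we have $\zeta_{S_d}(H, c\sigma) = -\zeta_{S_d}(H, \sigma)$, so the formula for $\ord(\sigma u_d)$ follows from Lemma \ref{invariance}(2). For the logarithm, it suffices to prove the formula after applying an arbitrary homomorphism $\lambda: R \to p^{-n}\Z_p/\Z_p$, for each $n \ge 1$.

Let $\theta_0$ be a fundamental unit of $F$. We have $H \cap F(\mu_{p^n}) = F$, by considering ramification at $p$. The extension $F(\theta_0^{1/p})/F$ has degree $p$ and is not normal, so $\theta_0$ is not a $p$th power in the abelian extension $H(\mu_{p^n})$. By Chebotarev's theorem there are therefore infinitely many primes $\fq$ of $F$ such that the Artin symbol of $\fq$ in $G_d$ is $c$, $N\fq \equiv 1 \bmod p^n$, and $\theta_0$ is not a $p$th power modulo $\fq$. Choose one whose residue characteristic is prime to $L$ and to $dp\ell$. The uniqueness in (BS) shows that $u_{S_d \cup \{\fq\}} = u/cu = u_d$.

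As $\theta_0$ generates the quotient of $(\cO_F/\fq)^\times$ of order $p^n$, there is a homomorphism $\kappa: (\cO_F/\fq)^\times \to p^{-n}\Z_p/\Z_p$ with $\kappa(\theta_0) = -\lambda(\log\theta_0)$. So the formula
\[ \psi(\alpha\cO_F) = \lambda(\log\alpha) + \kappa(\alpha) \]
is well defined on principal ideals prime to $p\fq$. Extend it to a $\Q_p/\Z_p$-valued character of the ray class group modulo $p^n\fq$. This cuts out a totally real field; let $K$ be its compositum with $H$. We shall compute the two sides of (GS) for $S = S_d \cup \{\fq\}$.

By the reciprocity law, $-\psi \circ \rec_p$ and $-\psi \circ \rec_\fq$ agree on local units with $\lambda \circ \log$ and $\kappa$. The same law applied to the element $p$ then gives $\psi(\rec_p(p)) = \kappa(p)$. So the left side is
\[ \lambda(\log(\sigma u_d)) - \ord(\sigma u_d)\, \kappa(p). \]

For $y \in \cO_F/\fq$, let $\nu_y$ be the measure attached to $C$ and to the set of $\alpha \in L^*$ congruent to $y$. Parametrising ideals as in Lemma \ref{invariance}(2), the right side becomes
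\[ \sum_{y \ne 0} \int_{R^\times} \big( \psi(L^{-1}\cO_F) + \lambda(\log x) + \kappa(y) \big)\ \mathrm{d}\nu_y(x). \]
Now $\nu_0$ is the measure attached to $(L^-)^*$ for the lattice $L^- = (\fq \cap \cO_d)L$. Hence the second term of the integrand contributes $\lambda\big(I(L^*) - I((L^-)^*)\big)$, and $\sum_{y \ne 0} \nu_y(R) = \ord(\sigma u_d)$. Multiplication by $p$ shows that $\nu_y(R^\times) = \nu_y(R) - \nu_{y/p}(R)$. So the first term contributes nothing, and the third contributes
\[ \sum_{y \ne 0} \nu_y(R)\, \big(\kappa(y) - \kappa(py)\big) = -\ord(\sigma u_d)\, \kappa(p). \]
Comparing the two sides, $\lambda(\log(\sigma u_d)) = \lambda\big(I(L^*) - I((L^-)^*)\big)$, as required. \qed

\begin{thebibliography}{99}

\bibitem{BBEL} J. Belding, R. Br\"oker, A. Enge and K. Lauter, {\it Computing Hilbert class polynomials}, ANTS-VIII, Lecture Notes in Comput. Sci. 5011, Springer, 2008.

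\bibitem{CN} P. Cassou-Nogu\`es, {\it Valeurs aux entiers n\'egatifs des fonctions z\^eta et fonctions z\^eta $p$-adiques}, Invent. Math. 51 (1979), 29--59.

\bibitem{CR} H. Cohen and X.-F. Roblot, {\it Computing the Hilbert class field of real quadratic fields}, Math. Comp. 69 (2000), 1229--1244.

\bibitem{CS} H. Cohen and P. Stevenhagen, {\it Computational class field theory}, in Algorithmic Number Theory, MSRI Publ. 44, 2008.

\bibitem{CH} J.-M. Couveignes and T. Henocq, {\it Action of modular correspondences around CM points}, ANTS-V, Lecture Notes in Comput. Sci. 2369, Springer, 2002.

\bibitem{DJ} H. Damm-Johnsen, {\it Modular algorithms for Gross--Stark units and Stark--Heegner points}, arXiv:2301.08977.

\bibitem{DD} H. Darmon and S. Dasgupta, {\it Elliptic units for real quadratic fields}, Ann. of Math. 163 (2006), 301--346.

\bibitem{DP} H. Darmon and R. Pollack, {\it Efficient calculation of Stark--Heegner points via overconvergent modular symbols}, Israel J. Math. 153 (2006), 319--354.

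\bibitem{DPV} H. Darmon, A. Pozzi and J. Vonk, {\it The values of the Dedekind--Rademacher cocycle at real multiplication points}, J. Eur. Math. Soc. 26 (2024).

\bibitem{das07} S. Dasgupta, {\it Computations of elliptic units for real quadratic fields}, Canad. J. Math. 59 (2007), 553--574.

\bibitem{das08} S. Dasgupta, {\it Shintani zeta functions and Gross--Stark units for totally real fields}, Duke Math. J. 143 (2008), 225--279.

\bibitem{DKBS} S. Dasgupta and M. Kakde, {\it On the Brumer--Stark conjecture}, Ann. of Math. 197 (2023), 289--388.

\bibitem{DK} S. Dasgupta and M. Kakde, {\it Brumer--Stark units and explicit class field theory}, Duke Math. J. 173 (2024); arXiv:2103.02516.

\bibitem{DKSW} S. Dasgupta, M. Kakde, J. Silliman and J. Wang, {\it The Brumer--Stark conjecture over $\Z$}, preprint, 2023.

\bibitem{enge} A. Enge, {\it The complexity of class polynomial computation via floating point approximations}, Math. Comp. 78 (2009), 1089--1107.

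\bibitem{vzGG} J. von zur Gathen and J. Gerhard, {\it Modern Computer Algebra}, 3rd ed., Cambridge University Press, 2013.

\bibitem{liu} B. Liu, {\it Improved zero-free half-planes for the quasi-Riemann hypothesis}, arXiv:2610.12234.

\bibitem{qrh} OpenAI, {\it The quasi-Riemann hypothesis: a zero-free half-plane $\operatorname{Re} s > 7/8$}, preprint, 2026, \url{github.com/openai/math}.

\bibitem{RW} D. Radchenko and C. Wheeler, {\it Real quadratic fields and finite quantum dilogarithms I}, arXiv:2609.21892.

\bibitem{shintani} T. Shintani, {\it On evaluation of zeta functions of totally real algebraic number fields at non-positive integers}, J. Fac. Sci. Univ. Tokyo Sect. IA 23 (1976), 393--417.

\bibitem{zagier} D. Zagier, {\it Zetafunktionen und quadratische K\"orper}, Springer, 1981, \S\S 13--14.

\end{thebibliography}

\end{document}
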